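\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\def\RR{{\mathbb R}}
\def\Sph{{\mathbb S}}
\def\tr{\mathop{\rm tr}\nolimits}
\def\osc{\mathop{\rm osc}\nolimits}
\def\rw{{\mathring w}}
\def\cK{{\mathcal K}}
\def\cL{{\mathcal L}}

\begin{document}
\title{Optimal regularity in B\^ocher-type theorems for conformally invariant fully nonlinear degenerate elliptic equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Li and Nguyen showed that, near an isolated singularity, a suitable power of a solution of $\lambda(A^u)\in\partial\Gamma$ is a multiple of a fundamental solution plus a bounded remainder. We prove that the remainder has a H\"older continuous gradient across the singularity, with an explicit exponent which is optimal over the class of cones. For the cones $\Gamma_k$, $2\le k<n$, we find the exact exponent and the first non-smooth term. We also prove that continuous viscosity solutions are $C^{1,1}$, which is optimal.
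\end{abstract}

\section{Introduction}

In dimension $n\ge3$, the Schouten tensor of a metric $g$ is $\frac1{n-2}\big({\rm Ric}_g-\frac{R_g}{2(n-1)}g\big)$. When $g=u^{\frac4{n-2}}|dx|^2$, its eigenvalues relative to $g$ are the eigenvalues $\lambda(A^u)$ of
\[
A^u=-\tfrac2{n-2}u^{-\frac{n+2}{n-2}}\nabla^2u+\tfrac{2n}{(n-2)^2}u^{-\frac{2n}{n-2}}\nabla u\otimes\nabla u-\tfrac2{(n-2)^2}u^{-\frac{2n}{n-2}}|\nabla u|^2I .
\]
Write $\Gamma_k=\{\lambda\in\RR^n:\sigma_1(\lambda),\dots,\sigma_k(\lambda)>0\}$, where the $\sigma_j$ are the elementary symmetric functions. We always assume that
\begin{equation}\label{cone}
\Gamma\subset\RR^n\text{ is an open convex symmetric cone with vertex }0,\quad\Gamma_n\subset\Gamma\subset\Gamma_1 .
\end{equation}
We study isolated singularities for
\begin{equation}\label{eq}
\lambda(A^u)\in\partial\Gamma,\qquad u>0,
\end{equation}
an equation which governs blow-up limits and Green's functions in fully nonlinear Yamabe problems. A \emph{solution} will mean a continuous viscosity solution; the definition is recalled in Section \ref{sec:rad}.

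For $\Gamma=\Gamma_1$, solutions are harmonic. By B\^ocher's theorem \cite{B}, a solution in $B_1\setminus\{0\}$ then differs from a multiple of $|x|^{2-n}$ by a function harmonic in $B_1$. Li and Nguyen \cite{LN} found the form which this decomposition takes for other cones. Let $\mu=\mu_\Gamma^+\in[0,n-1]$ be determined by
\[
\lambda_*:=(-\mu,1,\dots,1)\in\partial\Gamma .
\]
One has $\mu=\frac{n-k}k$ for $\Gamma_k$, and the values $0$ and $n-1$ occur only for $\Gamma_n$ and $\Gamma_1$. Put
\[
G(u)=\begin{cases}\frac1{\mu-1}u^{\frac{\mu-1}{n-2}},&\mu\ne1,\\[2pt] \frac1{n-2}\ln u,&\mu=1,\end{cases}
\qquad
s(x)=G(|x|^{2-n})=\begin{cases}\frac1{\mu-1}|x|^{1-\mu},&\mu\ne1,\\[2pt] -\ln|x|,&\mu=1.\end{cases}
\]
The main theorems of \cite{LN} assume that
\begin{equation}\label{axis}
(1,0,\dots,0)\in\partial\Gamma .
\end{equation}
This holds for $\Gamma_k$ with $k\ge2$, and it forces $\mu\le n-2$. For $\mu\ge1$ they state that a locally Lipschitz solution in $B_1\setminus\{0\}$ satisfies
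\begin{equation}\label{dec}
G(u)=\alpha\,s+\rw,\qquad\alpha\ge0,
\end{equation}
with $\rw\in L^\infty_{\rm loc}(B_1)$, and that $u\in C^{0,\gamma}_{\rm loc}(B_1)$ for all $\gamma<1$ if $\alpha=0$. For $\mu<1$ they state that $u$ is either a multiple of $|x|^{2-n}$ or in $C^{0,1-\mu}_{\rm loc}(B_1)$.

Subsequently, Li, Nguyen and Wang \cite{LNW} proved that continuous solutions are locally Lipschitz, and Chu, Li and Li \cite{CLL} gave criteria for the equation to hold across an isolated point. Li and Nguyen \cite{LNG} constructed Green's functions on closed manifolds which are $C^{1,1}$ away from their poles. Deng and Lu \cite{DL} expanded these functions for $\Gamma=\Gamma_2$, $n\ge5$; at a conformally flat pole their result says that $\rw$ has a limit. Han and Ma \cite{HM} treated $\Gamma_k$, $n>4k$, at poles where the Weyl tensor does not vanish. For the non-degenerate equation $\sigma_k(\lambda(A^u))=1$, see \cite{CGS,KMPS,HLT,HLL}.

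Our purpose is to find out how regular $\rw$ is. For $\Lambda>0$, let $\beta(\Lambda)$ be the positive root of $\beta(\beta+\mu-1)=\Lambda$, and set
\[
\beta_*=\beta(2\mu)=\frac{1-\mu+\sqrt{\mu^2+6\mu+1}}2,\qquad \beta_2=\beta\Big(\frac{2n\mu}{n-1}\Big).
\]
If $0<\mu<n-1$, then $1<\beta_*<\beta_2<2$. The first theorem needs no smoothness of $\partial\Gamma$.

\begin{theorem}\label{T1}
Let $\Gamma$ satisfy \eqref{cone}, \eqref{axis} and $\mu>0$, and let $u$ be a solution of \eqref{eq} in $B_1\setminus\{0\}$. Then \eqref{dec} holds with
\[
\rw\in C^{1,\beta_*-1}_{\rm loc}(B_1).
\]
If $\alpha=0$, then $u$ extends to a solution of \eqref{eq} in $B_1$, of class $C^{1,1}_{\rm loc}(B_1)$.
\end{theorem}

The second theorem applies to $\Gamma_k$ for all $2\le k\le n-1$.

\begin{theorem}\label{T2}
In Theorem \ref{T1}, suppose also that $\partial\Gamma$ is smooth near $\lambda_*$ and that $\alpha>0$. Then $u$ is smooth in a punctured neighborhood of $0$, $\rw\in C^{1,\beta_2-1}_{\rm loc}(B_1)$, and
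\begin{equation}\label{exp}
\rw(x)=m+p\cdot x+|x|^{\beta_2}\,Y\big(x/|x|\big)+O(|x|^{\beta_2+\epsilon})
\end{equation}
for some $m\in\RR$, $p\in\RR^n$, $\epsilon>0$ and some spherical harmonic $Y$ of degree two.
\end{theorem}

For example, $\beta_2=\sqrt{8/3}$ for $\Gamma_2$ in dimension four. Question 1.5 of \cite{LNG} asks whether Green's functions are smooth near their poles. Theorem \ref{T2} shows that they are, for $\Gamma_k$, when the metric is conformally flat near the pole.

None of the three exponents above can be raised.

\begin{theorem}\label{T3}
\begin{enumerate}[(a)]
\item For every cone as in Theorem \ref{T2} there is a solution with $Y\ne0$ in \eqref{exp}.
\item Let $0<\mu<n-2$ and $\beta_*<\beta<2$. There are a cone satisfying \eqref{cone}, \eqref{axis} and $\mu_\Gamma^+=\mu$, and a solution in $B_1\setminus\{0\}$, such that $\rw\notin C^{1,\beta-1}_{\rm loc}(B_1)$.
\item For every cone satisfying \eqref{cone} and \eqref{axis} there is a solution in $B_1$ which is not $C^2$.
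\end{enumerate}
\end{theorem}

One ingredient is the following interior estimate. It strengthens both the gradient estimate \cite[Theorem 1.5]{LN} and, for the cones \eqref{cone}, the Lipschitz regularity of \cite{LNW}.

\begin{theorem}\label{T4}
Let $\Gamma$ satisfy \eqref{cone}. Every solution of \eqref{eq} in $B_1$ belongs to $C^{1,1}_{\rm loc}(B_1)$, and
\[
|\nabla\ln u|+|\nabla^2\ln u|\le C(\Gamma)\quad\text{a.e. in }B_{1/2}.
\]
\end{theorem}

When \eqref{axis} fails, there is a unique $\nu=\mu_\Gamma^-\ge n-1$ with $(\nu,-1,\dots,-1)\in\partial\Gamma$, and one more kind of singularity appears.

\begin{theorem}\label{T5}
Let $\Gamma\ne\Gamma_1$ satisfy \eqref{cone} but not \eqref{axis}, and let $u$ be a solution of \eqref{eq} in $B_1\setminus\{0\}$. Then either the conclusions of Theorem \ref{T1} hold, as do those of Theorem \ref{T2} under its two additional hypotheses, or
\[
u^{\frac{\nu-1}{n-2}}=\alpha|x|^{1-\nu}+m+o(1)\quad\text{as }x\to0,\qquad\text{with }\alpha>0,\ m\le0 .
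\]
\end{theorem}

Two points are left open. For a given cone with a corner at $\lambda_*$ we do not find the best exponent, since the cone in Theorem \ref{T3}(b) depends on $\beta$. In the second alternative of Theorem \ref{T5} we prove only continuity of the remainder.

The difficulty in Theorem \ref{T1} is that \eqref{eq} may be neither differentiable nor strictly elliptic at the radial solutions, so it cannot be linearized there. We prove instead a pinching estimate, Proposition \ref{pinch}. It says that the radial entry of the Schouten tensor plus $\mu$ times its largest tangential entry decays at a definite rate. This rate comes from the curvature of the spheres $\partial B_r$. The convexity of $\Gamma$ gives a bound from the other side, and together they yield a linear equation for $\rw$ with a small right-hand side.

Section \ref{sec:rad} contains notation and the radial solutions. Theorem \ref{T4} is proved in Section \ref{sec:C2}, and the other theorems in Section \ref{sec:B}. A lemma on a linear operator is deferred to the appendix.

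\section{Radially symmetric solutions and admissible functions}\label{sec:rad}

From now on $\Gamma\ne\Gamma_1$, as Theorem \ref{T4} is classical for $\Gamma_1$. We put
\[
q=\frac{1-\mu}2,\qquad\delta=|\mu-1| .
\]
We work on the cylinder $\RR\times\Sph^{n-1}$ with the product metric $g$, using
\[
t=-\ln|x|,\qquad\theta=x/|x|,\qquad v=t-\tfrac2{n-2}\ln u .
\]
Thus $G(u)=\frac1{\mu-1}e^{q(v-t)}$ if $\mu\ne1$, and $G(u)=\frac12(t-v)$ if $\mu=1$. The metric $u^{\frac4{n-2}}|dx|^2=e^{-2v}g$ has Schouten tensor
\begin{equation}\label{A}
A[v]=\nabla^2v+dv\otimes dv+\tfrac12(1-|\nabla v|^2)g-dt\otimes dt ,
\end{equation}
which we regard as a matrix in a $g$-orthonormal frame. We write $e_0=\partial_t$, and $\nabla_\theta$, $\Delta_\theta$ for the operators of the sphere.

The symmetric matrices $M$ with $\lambda(M)\in\Gamma$ form a convex cone. Let $\cK$ be the set of symmetric matrices $a$ with $\tr a=1$ and $a:M:=\tr(aM)\ge0$ for all such $M$. Define
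\[
F(M)=\min_{a\in\cK}a:M .
\]
Then $F$ is positive, zero or negative according as $\lambda(M)$ lies in $\Gamma$, on $\partial\Gamma$ or outside $\bar\Gamma$. We call $v$, or $u$, a \emph{solution} if it is continuous, $F(A[\varphi])\ge0$ wherever a $C^2$ function $\varphi$ touches $v$ from above, and $F(A[\varphi])\le0$ wherever $\varphi$ touches $v$ from below. A $C^2$ function is \emph{admissible} if $F(A[v])\ge0$. Both notions are M\"obius invariant, are unaffected by adding a constant to $v$, and imply that $u$ is superharmonic.

For a unit vector $e$, the matrix $I-(1+\mu)e\otimes e$ has eigenvalues $\lambda_*$. Hence
\begin{equation}\label{abound}
0\le a\le\tfrac1{1+\mu}I\quad\text{for all }a\in\cK,
\end{equation}
and $a(e,e)=\frac1{1+\mu}$ for some $a\in\cK$. Averaging this $a$ over the orthogonal maps which fix $e$, we get
\begin{equation}\label{ae}
a_e:=\tfrac1{1+\mu}\Big(e\otimes e+\tfrac\mu{n-1}(I-e\otimes e)\Big)\in\cK .
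\end{equation}
Since $\mu<n-1$, the inequalities $F(M)\le a_e:M$ bound the trace-free part of $M$ from below, and therefore in norm:
\begin{equation}\label{tracefree}
\big|M-\tfrac1n(\tr M)I\big|\le C\,\big(\tr M-nF(M)\big).
\end{equation}

\begin{lemma}\label{convex}
Let $v_0,v_1\in C^2$, $h=v_1-v_0$, $c_0,c_1>0$ and $k\ne0$. If $e^{kv}=c_0e^{kv_0}+c_1e^{kv_1}$ and $p_i=c_ie^{k(v_i-v)}$, then
\[
A[v]=p_0A[v_0]+p_1A[v_1]+\tfrac12p_0p_1\big(|\nabla h|^2g-2(1-k)\,dh\otimes dh\big).
\]
The same holds with $k=0$ for a convex combination $v=p_0v_0+p_1v_1$. In particular, if $u_0,u_1$ are admissible and $G(u)$ is a convex combination of $G(u_0)$ and $G(u_1)$, then $u$ is admissible.
\end{lemma}

\begin{proof}
Insert $dv=\sum p_i\,dv_i$ and $\nabla^2v=\sum p_i\nabla^2v_i+kp_0p_1\,dh\otimes dh$ in \eqref{A}. For the last assertion take $k=q$. The eigenvalues of the last term are then a non-negative multiple of $\lambda_*$.
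\end{proof}

By \cite[Theorem 2.2]{LN}, or by direct computation, $G(u)=\alpha s+m$ defines a smooth solution in $\RR^n\setminus\{0\}$ in the following cases: $\mu\ne1$, $\alpha\ge0$, $(\mu-1)m\ge0$, $(\alpha,m)\ne(0,0)$; or $\mu=1$, $0\le\alpha\le1$. We call these solutions \emph{models}. A model is not a multiple of $|x|^{2-n}$ exactly when
\begin{equation}\label{strict}
(\mu-1)m>0\ \text{ if }\mu\ne1,\qquad\alpha<1\ \text{ if }\mu=1 .
\end{equation}
Given $r_1<r_2$, there is a model with values $u_i>0$ on $\partial B_{r_i}$ provided $u_1\ge u_2$ and $r_1^{n-2}u_1\le r_2^{n-2}u_2$. It satisfies \eqref{strict} if the last inequality is strict.

Let $v=V(t)$ be a model satisfying \eqref{strict} and $\alpha>0$. Then $V'=\tanh(qt+{\rm const})$. With $b=\frac12(1-V'^2)$ and $\tau=\lim_{t\to\infty}V'$, we have, for $t\ge0$,
\begin{equation}\label{model}
A[V]=b\big(g-(1+\mu)\,dt\otimes dt\big),\qquad V''=2qb,\qquad b\asymp e^{-\delta t},\qquad(1-\mu)\tau=\delta .
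\end{equation}
Here $\asymp$ means that the ratio lies between two positive constants.

\section{Key second derivative estimates}\label{sec:C2}

We approximate an arbitrary solution by smooth solutions of uniformly elliptic equations, using a deformation of the kind introduced in \cite{LL}. To these we apply the local Bernstein argument of Guan and Wang \cite{GW} and Chen \cite{Ch}.

For $0<\epsilon<\frac12$, let $F^\epsilon=(1-\epsilon)F+\frac\epsilon n\tr$. Mollify $F^\epsilon$ with a radial kernel and add a constant. This gives a smooth, concave, uniformly elliptic, $O(n)$-invariant function $F_\epsilon$ with
\[
F\le F^\epsilon\le F_\epsilon\le F^\epsilon+\epsilon\le\tfrac1n\tr+\epsilon,\qquad DF_\epsilon\in\cK .
\]
Let $v$ be a solution near the closure of a smooth bounded domain $\Omega$ in the cylinder, and let $M_0=1+\max_{\bar\Omega}v$. Consider
\begin{equation}\label{approx}
F_\epsilon(A[v_\epsilon])=\epsilon(v_\epsilon-M_0)\ \text{ in }\Omega,\qquad v_\epsilon=v\ \text{ on }\partial\Omega .
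\end{equation}
In the coordinates $x$, this equation is smooth, is concave and uniformly elliptic in the Hessian, and has natural quadratic growth in the gradient. It is strictly monotone in $v_\epsilon$, and large positive and negative constants are barriers. For such equations, the Dirichlet problem with continuous data has a solution in $C^\infty(\Omega)\cap C^0(\bar\Omega)$; see \cite{Tr,Kr}.

Set $a=DF_\epsilon(A[v_\epsilon])\in\cK$ and
\[
Lh=a:\nabla^2h+2a(\nabla v_\epsilon,\nabla h)-\langle\nabla v_\epsilon,\nabla h\rangle .
\]
As $F_\epsilon$ is concave and invariant, $a$ and $A[v_\epsilon]$ are simultaneously diagonalizable, with oppositely ordered eigenvalues. By \eqref{A},
\begin{equation}\label{diff}
Lh=a:A[v_\epsilon+h]-a:A[v_\epsilon]+\tfrac12|\nabla h|^2-a(\nabla h,\nabla h).
\end{equation}
Let $X$ be $\partial_t$ or one of the rotation fields $R_{ij}=x_i\partial_j-x_j\partial_i$, $i<j$. Its flow preserves the equation in \eqref{approx}. Differentiating along the flow and using concavity, we obtain
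\begin{equation}\label{kill}
L(Xv_\epsilon)=\epsilon Xv_\epsilon,\qquad
L(X^2v_\epsilon)\ge\epsilon X^2v_\epsilon+|\nabla Xv_\epsilon|^2-2a(\nabla Xv_\epsilon,\nabla Xv_\epsilon).
\end{equation}
We have $\sum R_{ij}^2=\Delta_\theta$ and $\sum(R_{ij}h)^2=|\nabla_\theta h|^2$. Sums which are quadratic in the $R_{ij}$ do not depend on the choice of orthonormal coordinates. At a given point we may therefore assume that $n-1$ of the $R_{ij}$ form an orthonormal basis of $T\Sph^{n-1}$ and have zero covariant derivative. In particular, $\sum_X|\nabla Xh|^2\ge|\nabla^2h|^2$.

\begin{lemma}\label{applem}
For small $\epsilon$, the functions $v_\epsilon$ are uniformly bounded, and $|\nabla v_\epsilon|+|\nabla^2v_\epsilon|\le C(\Gamma,d)$ at distance at least $d$ from $\partial\Omega$. Moreover $v_\epsilon\to v$ in $C^1_{\rm loc}(\Omega)$. With $A=A[v_\epsilon]$ and $Z=\Delta v_\epsilon+|\nabla v_\epsilon|^2-1$, we have, locally uniformly as $\epsilon\to0$,
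\begin{gather}
F(A)=o(1),\qquad a:A=o(1),\qquad|A|\le C\tr A+o(1),\label{small}\\
LZ\ge cZ^2-o(1)\quad\text{where }Z>0 .\label{LZ}
\end{gather}
The positive constants $c$ and $C$ depend only on $\Gamma$.
\end{lemma}

\begin{proof}
At a positive interior maximum of $v-v_\epsilon$ we would have $F(A)\ge0$, hence $v_\epsilon\ge M_0>v$. So $v\le v_\epsilon$. It follows from \eqref{approx} that, uniformly in $\Omega$,
\begin{equation}\label{trA}
-o(1)\le\tr A=\Delta v_\epsilon-\tfrac{n-2}2(|\nabla v_\epsilon|^2-1)=Z-\tfrac n2(|\nabla v_\epsilon|^2-1).
\end{equation}
Thus $U=e^{-\frac{n-2}2v_\epsilon}$ satisfies $\Delta U\le C(n)U$, and it lies above the solution of $\Delta\bar U=C(n)\bar U$ with the same boundary values. This gives
\begin{equation}\label{sandwich}
v\le v_\epsilon\le\bar v,
\end{equation}
where $\bar v\in C^0(\bar\Omega)$ is independent of $\epsilon$ and equals $v$ on $\partial\Omega$. Hence $F_\epsilon(A)\to0$ uniformly, and \eqref{tracefree} gives the last inequality in \eqref{small}.

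Summing \eqref{kill} over $X$, we find
\[
LZ\ge|\nabla^2v_\epsilon|^2+\epsilon(\Delta v_\epsilon+2|\nabla v_\epsilon|^2).
\]
By \eqref{trA}, $Z\le\frac n{n-2}\Delta v_\epsilon+o(1)$. This proves \eqref{LZ}, uniformly in $\Omega$. Also $|\nabla v_\epsilon|^2\le C(1+Z^+)$. If $\zeta$ is a cutoff function, then at a positive maximum of $\zeta^2Z$,
\[
0\ge L(\zeta^2Z)\ge c\,\zeta^2Z^2-1-C_\zeta\,Z\,(1+\zeta Z^{1/2}).
\]
So $\zeta^2Z$ is bounded above. By \eqref{trA} and $|A|\le C\tr A+o(1)$, the derivative bounds follow. Consequently $F(A)=o(1)$ locally. Concavity gives $F(A)\le a:A\le F_\epsilon(A)-F_\epsilon(0)$, which completes \eqref{small}.

Let $v_*$ be a subsequential limit of $v_\epsilon$ in $C^1_{\rm loc}$. Take $\Omega'\Subset\Omega$, any solution $\hat v$ in $\Omega$, and $\sigma>0$. Put $\varphi=\ln(e^{v_\epsilon}+\sigma\cosh t)$. Since $A[\ln\cosh t]=\frac12(\cosh t)^{-2}g$, Lemma \ref{convex} with $k=1$ shows that $F(A[\varphi])>0$ in $\Omega'$ for small $\epsilon$. So $\varphi-\hat v$ has no local maximum in $\Omega'$. Letting $\epsilon\to0$ and then $\sigma\to0$, we get
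\begin{equation}\label{mp}
\max_{\bar\Omega'}(v_*-\hat v)=\max_{\partial\Omega'}(v_*-\hat v).
\end{equation}
Take $\hat v=v$ and let $\Omega'$ exhaust $\Omega$. By \eqref{sandwich}, $v_*=v$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T4}]
Translate $B_1$ so that its center is at distance $2$ from the origin, and apply Lemma \ref{applem} in the concentric ball of radius $\frac34$.
\end{proof}

The proof of \eqref{mp} works equally with a fixed admissible function in place of $v_\epsilon$. We thus recover the following form of the \emph{comparison principle} of \cite{Li,LNW}. Let $u_1$ be a solution or an admissible function, and let $u_2$ be a solution, in a bounded open subset of $\RR^n\setminus\{0\}$. If $\liminf u_1/u_2\ge1$ at every boundary point, including $0$ if it is one, then $u_1\ge u_2$.

\section{B\^ocher-type theorems}\label{sec:B}

Let $0<\mu<n-1$, and let $u$ be a solution in $B_1\setminus\{0\}$. Condition \eqref{axis} is not assumed unless stated. By Theorem \ref{T4}, $|\nabla v|+|\nabla^2v|\le C$ for $t\ge1$. By \cite[Theorem 1.8]{LN}, the limit
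\[
\ell=\lim_{x\to0}|x|^{n-2}u(x)\in[0,\infty)
\]
exists. Write $\underline u(r)=\min_{\partial B_r}u$. In Subsections \ref{ss:lead}--\ref{ss:pinch} we assume that
\begin{equation}\label{P}
r_0^{n-2}\,\underline u(r_0)>\ell\quad\text{for some }r_0\in(0,1).
\end{equation}

\subsection{The model at an isolated singularity}\label{ss:lead}

We begin with a reflection argument in the spirit of \cite{CGS}.

\begin{lemma}\label{planes}
For large $t$ we have $|\nabla_\theta v|\le Ce^{-t}(1+v_t)$.
\end{lemma}

\begin{proof}
As $t_i\to\infty$, the functions $v(\cdot+t_i,\cdot)$, normalized by constants, subconverge to a solution on the whole cylinder. Locally Lipschitz solutions in $\RR^n\setminus\{0\}$ are radial \cite[Theorem 1.18]{Li}. Hence $\osc_\theta v(t,\cdot)\to0$ as $t\to\infty$.

The Kelvin transform $u^*(y)=|y|^{2-n}u(y/|y|^2)$ is a solution in $\{|y|>1\}$ and tends to $\ell$ at infinity. By \eqref{P}, there is $R>1/r_0$ such that $u^*<\min_{|y|=1/r_0}u^*$ in $\{|y|\ge R\}$. Let $e$ be a unit vector, let $\lambda\ge R$, and let $y^\lambda$ be the reflection of $y$ in $\{y\cdot e=\lambda\}$. Then $u^*(y^\lambda)\le u^*(y)$ on the boundary of
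\[
\Sigma=\{y\cdot e<\lambda,\ |y|>1/r_0\}.
\]
In $\Sigma$ we have $|y|\le|y^\lambda|\le|y|+2\lambda$. By the first paragraph and the gradient bound, $u^*(y^\lambda)/u^*(y)\to1$ at infinity. The comparison principle, applied in the variable $x$, gives $u^*(y^\lambda)\le u^*(y)$ in $\Sigma$. Hence $\partial_eu^*\le0$ in $\{y\cdot e\ge R\}$.

At $y=e^t\theta$ we have $-\frac2{n-2}\ln u^*=v+t$. Choose $e=\theta\cos\omega+\xi\sin\omega$, where $\cos\omega=Re^{-t}$ and $\xi\perp\theta$ is any unit vector. Then $(1+v_t)\cos\omega+v_\xi\sin\omega\ge0$, as required.
\end{proof}

\begin{lemma}\label{lead}
There is a model $\alpha s+m$ satisfying \eqref{strict} such that $\rw=G(u)-\alpha s$ is bounded near $0$ and
\[
\min_{\partial B_r}\rw\le m\le\max_{\partial B_r}\rw\quad\text{for small }r .
\]
Consequently, if $V(t)$ denotes this model on the cylinder, then for large $t$,
\begin{equation}\label{close}
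|v-V|\le\osc_\theta v(t,\cdot)\le Ce^{-t}.
\end{equation}
\end{lemma}

\begin{proof}
Since $u$ is positive and superharmonic, $\underline u$ is non-increasing. By Lemma \ref{planes}, $1+v_t\ge0$, so $r^{n-2}\underline u$ is non-decreasing for small $r$. It is strictly larger than its limit $\ell$, by \eqref{P} and the superharmonicity of $u^*$. Thus, for small $r$, every chord of the graph of $G(\underline u)$ as a function of $s$ is a model, and some chord $\alpha's+m'$ satisfies \eqref{strict}. By the comparison principle, $G(\underline u)$ is a concave non-decreasing function of $s$. Note that $s$ increases as $r$ decreases.

Let $\alpha\ge0$ be the limiting slope as $r\to0$. Then $\min_{\partial B_r}\rw=G(\underline u)-\alpha s$ increases to some $m\le\infty$ as $r\downarrow0$. We check \eqref{strict}. If $\mu=1$, then $\alpha\le\alpha'<1$. If $\mu<1$, then $s\to0$ and concavity gives $m\le m'<0$. If $\mu>1$, then $\alpha=\ell^{\frac{\mu-1}{n-2}}$, so $\rw>0$ near $0$ and $m>0$.

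It remains to bound $m$ from above. Suppose $\mu\ge1$. Then $s\to\infty$ and $G(u)/s\to\alpha$ at the origin. For small $\epsilon>0$, the model $(\alpha+\epsilon)s+\max_{\partial B_r}\rw$ exceeds $G(u)$ on $\partial B_r$ and near $0$. Comparing and letting $\epsilon\to0$, we get $\rw\le\max_{\partial B_r}\rw$ in $B_r\setminus\{0\}$.

Suppose $\mu<1$. Then $s<0$ and $G(u)\to m$ at the origin. If $\max_{\partial B_r}\rw<m$, the comparison principle gives $G(u)\le(\alpha+\epsilon)s+m$ in $B_r\setminus\{0\}$ for small $\epsilon>0$. This contradicts $G(\underline u)=m+\alpha s+o(s)$.
\end{proof}

\subsection{Removable singularities}

For general removability criteria see \cite{CLL}. In our setting there is a short direct argument.

\begin{proposition}\label{remov}
If $\alpha=0$, then $u$ extends to a solution in $B_1$, of class $C^{1,1}_{\rm loc}$.
\end{proposition}

\begin{proof}
By \eqref{close}, $u$ has a positive continuous extension, and $G(u)=m+O(|x|)$. The inequality $\lambda(A^u)\in\bar\Gamma$ always extends across an isolated point \cite[Lemma 4.1]{LN}. So we need only exclude a $C^2$ function $\varphi$ which touches $u$ from above at $0$ and has $\lambda(A^\varphi(0))\in\Gamma$. After adding $|x|^4$, we may assume that $\varphi$ is admissible in some $B_r$ and that $\varphi>u$ on $\partial B_r$. For $c>0$ and $0<\epsilon<1$, define $\tilde u$ by
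\[
G(\tilde u)=(1-\epsilon)G(c\varphi)+\epsilon s .
\]
By Lemma \ref{convex}, $\tilde u$ is admissible in $B_r\setminus\{0\}$.

If $\mu\ge1$, fix $c<1$ with $c\varphi>u$ on $\partial B_r$. As $\tilde u\to\infty$ at $0$, comparison gives $\tilde u\ge u$ for small $\epsilon$. Hence $c\varphi\ge u$, which is false near $0$.

If $\mu<1$, choose $c$ so that $(1-\epsilon)G(c\varphi)=G(\varphi)$. Then $\tilde u(0)=u(0)$, and for small $\epsilon$ comparison gives
\[
G(u)\le G(\varphi)+\epsilon s=m-\tfrac\epsilon{1-\mu}|x|^{1-\mu}+O(|x|).
\]
Since $\mu>0$, this contradicts $G(u)=m+O(|x|)$. Thus $u$ is a solution in $B_1$, and Theorem \ref{T4} applies.
\end{proof}

\subsection{A pinching estimate}\label{ss:pinch}

Now let $\alpha>0$. We use the notation of \eqref{model} and put $f=v-V$. Apply Lemma \ref{applem} on $\{1<t<j\}$ with $\epsilon=\epsilon_j$ sufficiently small. We obtain smooth functions $v_j\to v$ in $C^1_{\rm loc}(\{t>1\})$ which satisfy \eqref{small} and \eqref{LZ}, and whose first and second derivatives are bounded on $\{2\le t\le j-1\}$ independently of $j$.

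In this subsection $a$, $L$, $A$ and $Z$ refer to $v_j$. The symbol $o(1)$ denotes a quantity which tends to zero locally uniformly as $j\to\infty$. Constants do not depend on $j$, and all estimates are for large $t$.

\begin{lemma}\label{decay}
We have $|A|\le Cb+o(1)$. Moreover, for some $\rho>0$,
\begin{equation}\label{C1}
|f|+|\nabla_\theta v|\le Ce^{-\max(1,\mu)t},\qquad
\frac{|f|+|\nabla f|}b+|\nabla v-\tau e_0|\le Ce^{-\rho t}.
\end{equation}
\end{lemma}

\begin{proof}
We first show that
\begin{equation}\label{rough}
|A|\le Ce^{-\delta t}+o(1),\qquad|\nabla v-\tau e_0|+|\nabla^2v|\le Ce^{-\delta t}.
\end{equation}
For $\mu=1$ this is already known. Let $\mu\ne1$, so that $\tau=\pm1$. By Lemma \ref{lead}, $U:=v-\tau t-c_1=O(e^{-\delta t})$ for some constant $c_1$. There is also a model $\tilde V$ with $v-\tilde V\asymp e^{-\delta t}$. For $\mu>1$ take $\alpha s+\tilde m$ with $\tilde m$ large, and for $\mu<1$ take the constant $m$.

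Put $h=\tilde V-v_j$. By \eqref{diff}, \eqref{abound} and \eqref{small}, $Lh+q\,a(\nabla h,\nabla h)\ge-o(1)$. So $B=(1-e^{qh})/q$ satisfies $LB\le o(1)$, and $\lim_jB\asymp e^{-\delta t}$. Fix a large $T$, and then $K$ such that $Z\le KB$ on $\{t=T\}$ for large $j$. Given $\sigma>0$, consider $Z-KB-\sigma t$ on $\{T\le t\le T'\}$, where $T'$ is so large that this function is negative on $\{t=T'\}$. At a positive maximum, \eqref{LZ} gives $Z^2\le C\sigma+o(1)$. Therefore
\[
Z\le KB+\sigma t+C\sqrt\sigma+o(1).
\]
As $\sigma$ is arbitrary, $Z\le Ce^{-\delta t}+o(1)$. By \eqref{small} and \eqref{trA},
\[
|A|\le C(e^{-\delta t}+|\nabla U|)+o(1).
\]
By \eqref{A}, it follows that $|\nabla^2U|\le C(e^{-\delta t}+|\nabla U|)$ almost everywhere. Since $U=O(e^{-\delta t})$, interior estimates for the Laplacian with a bounded drift give $|\nabla U|\le Ce^{-\delta t}$. This proves \eqref{rough}.

If $\mu>1$, then $\tau=-1$ and $1+v_t\le Ce^{-(\mu-1)t}$. So in all cases Lemma \ref{planes} and \eqref{close} give the first part of \eqref{C1}. In particular $|f|\le Cb\,e^{-\min(1,\mu)t}$. Interpolating with $|\nabla^2f|\le Cb$ gives the second part.
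\end{proof}

For a symmetric tensor $M$, let $\lambda_\theta(M)$ be the maximum of $M(\xi,\xi)$ over unit vectors $\xi\perp e_0$. Set
\[
S=\mu\,\lambda_\theta(\nabla^2v_j)+\partial_t^2v_j+q\big((\partial_tv_j)^2-1\big),\qquad\gamma=\beta_*+(\mu-1)^+ .
\]
The exponent $\gamma$ is the positive root of $\gamma(\gamma-\delta)=2\mu$. Since $(1+\mu)(1+\mu-\delta)>2\mu$, we have $\delta<\gamma<1+\mu$.

\begin{proposition}\label{pinch}
We have $S\le Ce^{-\gamma t}+o(1)$.
\end{proposition}

\begin{proof}
In this proof we write $v$ for $v_j$ and $f$ for $v_j-V$. Then \eqref{C1} holds up to errors $o(1)$. Subscripts on $v$ denote covariant derivatives. Put
\[
\hat a=\tfrac1{1+\mu}I-a,\qquad\hat b=\tfrac12(1-|\nabla v|^2),\qquad
D=\sum_{i<k}a(\nabla R_{ik}v,\nabla R_{ik}v),\qquad\hat L=L-\tfrac{2\mu}{1+\mu}.
\]
By \eqref{abound}, $0\le\hat a\le I$. By \eqref{C1}, $\hat b\ge\frac12b-o(1)$. For $\xi\perp e_0$, \eqref{A} gives
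\begin{equation}\label{tang}
(\nabla^2v)\xi+v_\xi\nabla v=A\xi-\hat b\,\xi .
\end{equation}

\emph{Step 1: a differential inequality for $S$.} Fix a point $P=(t_0,\theta_0)$. Choose an orthonormal frame $e_0,e_1,\dots,e_{n-1}$ at $P$ with $v_{11}=\lambda_\theta(\nabla^2v)$. By \eqref{A},
\begin{equation}\label{SA}
\mu A_{11}+A_{00}=S+O(|\nabla_\theta v|^2),\qquad\lambda_\theta(A)\le A_{11}+|\nabla_\theta v|^2 .
\end{equation}
Let $R$ be the rotation field in the plane of $\theta_0$ and $e_1$, and let $z_i=\theta\cdot e_i$ for $2\le i\le n-1$. Then $|R|^2=1-|z|^2$ and $\nabla_RR=-\frac12\nabla|R|^2=\sum z_i\nabla z_i$. Hence $\psi=\nabla^2v(R,R)/|R|^2$ satisfies
\[
(1-|z|^2)\,\psi=R^2v-\sum_{i\ge2}z_i\langle\nabla z_i,\nabla v\rangle .
\]
At $P$ we have $z_i=0$, $\nabla z_i=e_i$, $\nabla^2z_i=0$ and $Lz_i=2a(\nabla v,e_i)-v_i$. Apply $L$, and then use \eqref{tang}. With $H=A_{11}I-A$, we find at $P$
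\begin{align}
L\psi&=L(R^2v)+\sum_{i\ge2}\Big[2v_{11}a_{ii}-2a\big(e_i,(\nabla^2v)e_i+v_i\nabla v\big)+v_i^2\Big]\notag\\
&=L(R^2v)+2\sum_{i\ge2}(aH)_{ii}+O(|\nabla_\theta v|^2).\label{Lpsi}
\end{align}
Now $a:H=A_{11}+o(1)$, $H_{00}=A_{11}-A_{00}$ and $H_{11}=0$. Therefore
\begin{equation}\label{key}
\sum_{i\ge2}(aH)_{ii}=\frac{\mu A_{11}+A_{00}}{1+\mu}+(\hat aH)_{00}+(\hat aH)_{11}+o(1).
\end{equation}
Let $\lambda_1$ and $\lambda_n$ be the smallest and largest eigenvalues of $A$. Since $\hat a$ commutes with $H$,
\begin{equation}\label{loss}
\hat aH\ge-(\lambda_n-A_{11})I .
\end{equation}

We bound $\lambda_n-A_{11}$ in terms of $D$. Let $\omega_1,\omega_n$ be orthonormal eigenvectors for $\lambda_1,\lambda_n$, where $\omega_1$ is also an eigenvector of $a$ with eigenvalue at least $1/n$. Put
\[
\vartheta^2=1-\langle\omega_1,e_0\rangle^2,\qquad y=\langle\omega_n,e_0\rangle,
\]
so that $y^2\le\vartheta^2$. Evaluating $\lambda_nI-A$ on the tangential vector $\omega_n-ye_0$ gives
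\[
(1-y^2)\big(\lambda_n-\lambda_\theta(A)\big)\le y^2(\lambda_n-A_{00}).
\]
By Lemma \ref{decay}, $\lambda_n-\lambda_\theta(A)\le C|A|\vartheta^2\le Cb\vartheta^2+o(1)$. On the other hand, $\lambda_1\le a:A=o(1)$. Using the remark after \eqref{kill}, and then \eqref{tang}, we get
\begin{align*}
nD\ge\sum_{i\ge1}\nabla^2v(e_i,\omega_1)^2
&=\sum_{i\ge1}\Big((\lambda_1-\hat b)\langle e_i,\omega_1\rangle-v_i\langle\nabla v,\omega_1\rangle\Big)^2\\
&\ge\tfrac18b^2\vartheta^2-C|\nabla_\theta v|^2-o(1).
\end{align*}
Together with \eqref{SA}, these estimates yield
\begin{equation}\label{loss2}
\lambda_n-A_{11}\le Ce^{\delta t}\big(D+|\nabla_\theta v|^2\big)+o(1).
\end{equation}

By \eqref{kill} and \eqref{abound}, $L(R^2v)\ge-2D-o(1)$ and
\[
L(v_{tt}+qv_t^2)\ge|\nabla v_t|^2-(1+\mu)\,a(\nabla v_t,\nabla v_t)-o(1)\ge-o(1).
\]
The smooth function $\tilde S=\mu\psi+v_{tt}+q(v_t^2-1)$ touches $S$ from below at $P$. By \eqref{SA}--\eqref{loss2},
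\begin{equation}\label{LS}
\hat L\tilde S\ge-Ce^{\delta t}\big(D+|\nabla_\theta v|^2\big)-o(1)\quad\text{at }P .
\end{equation}

\emph{Step 2: absorbing $D$.} Let $E=e^{\delta t}|\nabla_\theta v|^2$. By \eqref{C1}, $E\le Ce^{-(1+\mu)t}+o(1)$. By \eqref{kill}, $L|\nabla_\theta v|^2\ge2D$. By the Cauchy--Schwarz inequality, $\big|a(e_0,\nabla|\nabla_\theta v|^2)\big|\le2|\nabla_\theta v|D^{1/2}$. Hence $LE\ge e^{\delta t}D-CE$. For a large constant $K$, \eqref{LS} now gives
\begin{equation}\label{LT}
\hat L(\tilde S+KE)\ge-Ce^{-(1+\mu)t}-o(1)\quad\text{at }P .
\end{equation}

\emph{Step 3: a barrier.} Fix $\gamma'$ with $\gamma<\gamma'<\min(\gamma+\rho,1+\mu)$, and let $\chi=e^{-\gamma t}-e^{-\gamma't}$. By \eqref{C1} and $(1-\mu)\tau=\delta$,
\[
L\chi=a_{00}\chi''+\big(2a(\nabla v,e_0)-v_t\big)\chi'
=\frac{\chi''+\delta\chi'}{1+\mu}+O(\hat a_{00}+e^{-\rho t})\chi+o(1).
\]
Here $\chi''+\delta\chi'=2\mu\chi-c\,e^{-\gamma't}$ with $c>0$. To cancel the term $\hat a_{00}$, note that $a:A[V]=(1+\mu)b\,\hat a_{00}$ by \eqref{model}. So \eqref{diff} with $h=-f$ gives
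\[
Lf=-(1+\mu)b\,\hat a_{00}+O(|\nabla f|^2)+o(1).
\]
By \eqref{C1},
\[
L(\chi f/b)=-(1+\mu)\hat a_{00}\,\chi+O(e^{-\rho t})\chi+o(1).
\]
Set $\Psi=\chi(1+K'f/b)$ with $K'$ large. There are then $c>0$ and a large $T$ such that, for $t\ge T$,
\[
\hat L\Psi\le-c\,e^{-\gamma't}+o(1),\qquad\lim_j\Psi\asymp e^{-\gamma t},\qquad\hat Lt\le-1 .
\]

Consider $W=S+KE-K''\Psi-\sigma t$ on $\{T\le t\le T'\}$, where $\sigma>0$. Take $K''$ large, independently of $\sigma$, then $T'$ large, and then $j$ large. With these choices $W\le0$ on the boundary. Suppose $W$ has a positive interior maximum at $P$. Then so does the smooth function $\tilde W$ obtained by replacing $S$ with $\tilde S$, and hence $\hat L\tilde W(P)<0$. But \eqref{LT} gives $\hat L\tilde W(P)\ge\sigma-o(1)>0$. Therefore $W\le0$. Since $E\ge0$ and $\sigma$ is arbitrary, the proposition follows.
\end{proof}

\subsection{Proof of Theorem \ref{T1}}

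Suppose that \eqref{P} fails. Under \eqref{axis}, $r^{n-2}\underline u(r)$ is non-decreasing \cite[Lemma 2.7]{LN}, so it is identically $\ell$. The non-negative superharmonic function $u-\ell|x|^{2-n}$ then vanishes somewhere, hence everywhere. So $\rw$ is constant, and Theorems \ref{T1} and \ref{T2} hold trivially. This is the only place where their proofs use \eqref{axis}, apart from $\mu<n-1$.

Now assume \eqref{P}. By Proposition \ref{remov}, we may suppose that $\alpha>0$. Let
\[
\cL=\partial_t^2+(1-\mu)\partial_t+\tfrac\mu{n-1}\Delta_\theta .
\]
Then $\cL s=0$, and a direct computation gives
\begin{equation}\label{ident}
\cL\rw=-\tfrac{1+\mu}2\,e^{q(v-t)}\Big[a_{e_0}:A[v]+\tfrac12\big(1-\tfrac\mu{n-1}\big)|\nabla_\theta v|^2\Big]\quad\text{a.e.}
\end{equation}
By \eqref{ae}, \eqref{small}, \eqref{SA} and Proposition \ref{pinch}, the tensors $A=A[v_j]$ satisfy
\[
-o(1)\le(1+\mu)\,a_{e_0}:A\le A_{00}+\mu\lambda_\theta(A)\le Ce^{-\gamma t}+o(1).
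\]
The second derivatives of $v_j$ converge weakly, so $0\le a_{e_0}:A[v]\le Ce^{-\gamma t}$ almost everywhere. As $e^{q(v-t)}\asymp e^{(\mu-1)^+t}$, we conclude from \eqref{ident} and \eqref{C1} that
\[
\cL\rw=O(e^{-\beta_*t}),\qquad\rw-m=O(e^{-t}).
\]
Since $1<\beta_*<\beta_2$, Lemma \ref{linear}(b) gives $\rw=m+p\cdot x+z'$ with
\[
\|z'(r\,\cdot)\|_{C^{1,\beta_*-1}(B_2\setminus B_{1/2})}\le Cr^{\beta_*}\quad\text{for small }r .
\]
Hence $z'$ is $C^{1,\beta_*-1}$ near $0$. Away from $0$ we use Theorem \ref{T4}. \qed

\subsection{Proof of Theorem \ref{T2}}

We may again assume \eqref{P}. The number $F(M)$ is determined by the condition $\lambda(M)-F(M)(1,\dots,1)\in\partial\Gamma$. So near $A_*=I-(1+\mu)e_0\otimes e_0$ it is a smooth symmetric function of the eigenvalues, and hence a smooth function of $M$. By \eqref{ae}, $DF(A_*)=a_{e_0}$, which is positive definite.

The function $\eta=f/b$ tends to zero as $t\to\infty$, and it solves $F(b^{-1}A[V+b\eta])=0$. Here
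\[
b^{-1}A[V+b\eta]=A_*+\nabla^2\eta+Q(t,\eta,\nabla\eta),
\]
where $Q$ is a quadratic polynomial in $(\eta,\nabla\eta)$ without constant term. Its coefficients are bounded together with all their derivatives.

We use Savin's theorem \cite[Theorem 1.1]{Sa}. It concerns a degenerate elliptic equation which has $0$ as a solution, and which is $C^2$ and uniformly elliptic near the zero jet. It states that a viscosity solution which is small enough in $L^\infty$ on a ball is small in $C^{2,1/2}$ on the half ball. By this and Schauder theory, $\eta$ is smooth for large $t$. Moreover $\eta$ then solves a homogeneous linear uniformly elliptic equation, so its derivatives are locally bounded by its supremum.

Put $z=\rw-m$ and $d=(1-\mu)^+$. The function $\hat z=e^{dt}z$ is obtained from $\eta$ by a change of dependent variable which fixes $0$. This change and its inverse are smooth near $0$, uniformly in $t\ge0$. Since $F(A_*+M)=a_{e_0}:M+O(|M|^2)$ and $e^{q(V-t)}b\asymp e^{-dt}$, identity \eqref{ident} shows that, for $\hat z$ small in $C^2$, equation \eqref{eq} is equivalent to
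\begin{equation}\label{pert}
\cL z=e^{-dt}\,\mathcal N[\hat z].
\end{equation}
Here $\mathcal N$ is a smooth function of $t$ and the $2$-jet of $\hat z$. It vanishes to second order at the zero jet, with bounds uniform in $t\ge0$.

We remove the linear term of $\rw$ by a M\"obius transformation, as in \cite{KMPS}. For $\xi\in\RR^n$, let
\[
J=1+2\xi\cdot x+|\xi|^2|x|^2,\qquad\Phi(x)=J^{-1}(x+|x|^2\xi).
\]
The solution $J^{-\frac{n-2}2}u\circ\Phi$ has the same $\alpha$ and $m$. Its remainder is $J^q\,\rw\circ\Phi$ if $\mu\ne1$, and $\rw\circ\Phi+\frac{\alpha-1}2\ln J$ if $\mu=1$. So $p$ is replaced by $p+2qm\xi$ or $p+(\alpha-1)\xi$, and by \eqref{strict} we can make it zero. Since $\beta_2<2$, the assertions of the theorem are not affected by this transformation.

Now $z=O(e^{-\beta_*t})$ together with its derivatives, and \eqref{pert} gives $\cL z=O(e^{-(2\beta_*-d)t})$. The number $y=\beta(\Lambda)-d$ is the positive root of $y(y+\delta)=\Lambda$. Doubling $y$ more than doubles $\Lambda$, and $4\mu>\frac{2n\mu}{n-1}$. Hence $2(\beta_*-d)>\beta_2-d$, that is, $2\beta_*-d>\beta_2$. Lemma \ref{linear}(b), with $\sigma$ slightly larger than $\beta_2$, gives \eqref{exp} and the $C^{1,\beta_2-1}$ regularity. \qed

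\subsection{Proof of Theorem \ref{T3}}

(a) Fix a model with $\alpha>0$ satisfying \eqref{strict}, and a spherical harmonic $Y\ne0$ of degree two. Fix $\sigma\in(\beta_2,2\beta_2-d)$ close to $\beta_2$. Let $\zeta$ be a smooth function with $\zeta=0$ on $(-\infty,0]$ and $\zeta=1$ on $[1,\infty)$. With $\mathcal T$ from Lemma \ref{linear}(a), consider the map
\[
z'\mapsto\mathcal T\Big(\zeta(t-T)\,e^{-dt}\mathcal N\big[e^{dt}(e^{-\beta_2t}Y+z')\big]\Big)
\]
on the ball $\|e^{\sigma t}z'\|_{C^{4,1/2}}\le1$. Its values have norm at most $Ce^{-(2\beta_2-d-\sigma)T}$, and its Lipschitz constant is at most $Ce^{-(\beta_2-d)T}$. For large $T$ it has a fixed point. Then $z=e^{-\beta_2t}Y+z'$ solves \eqref{pert} for $t>T+1$, and a dilation gives the required solution in $B_1\setminus\{0\}$. This construction does not use \eqref{axis}, and the solution inherits the symmetries of $Y$.

\medskip
(b) We construct the solution in a higher dimension $N$. In this part the entries of $\lambda$ are arranged in increasing order. Choose $N\ge n$ so large that $\beta':=\beta(\frac{2N\mu}{N-1})<\beta$, and let $\kappa=\frac\mu{N-1}<1$. The cone
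\[
\{\lambda\in\RR^N:\lambda_1+\kappa(\lambda_2+\dots+\lambda_N)>0\}
\]
satisfies \eqref{cone} and has the given value of $\mu$. Its boundary is flat near $\lambda_*$. Apply (a) to this cone with $Y=\frac1N-y^2$, where $y=\theta_N$. We obtain, for large $t$, a solution
\[
v=v(t,y)=V(t)+c(t)\big(y^2-\tfrac1N+o(1)\big),\qquad c(t)>0,
\]
where the error tends to zero in $C^4$ as $t\to\infty$. An axially symmetric $C^4$ function is a $C^2$ function of $(t,y)$ up to $y=\pm1$, with a corresponding bound. So $v_{yy}>0$ for large $t$.

By \eqref{A}, $A[v]$ has the eigenvalue $\lambda_0=\frac12(1-|\nabla v|^2)-yv_y$ on the $N-2$ directions orthogonal to $e_0$ and $\nabla y$. Let $\lambda_-\le\lambda_+$ be the eigenvalues of the remaining $2\times2$ block. One diagonal entry of this block is $\lambda_0+(1-y^2)(v_{yy}+v_y^2)$. Since $A[v]/b\to A_*$, we get $\lambda_-<\lambda_0\le\lambda_+$ for large $t$. The equation reads
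\begin{equation}\label{zonal}
\lambda_-+(\mu-\kappa)\lambda_0+\kappa\lambda_+=0 .
\end{equation}

The formulas for $\lambda_0$, $\lambda_\pm$ and $G(u)$ in terms of $v(t,y)$ do not involve the dimension. We may therefore regard $v$ as a function on $\RR\times\Sph^{n-1}$, with $y=\theta_n$. Only the multiplicity of $\lambda_0$ changes, to $n-2$. Let
\[
\Gamma=\Big\{\lambda\in\RR^n:\ \lambda_1+\tfrac{\mu-\kappa}{n-2}(\lambda_2+\dots+\lambda_{n-1})+\kappa\lambda_n>0,\ \ \lambda_1+\dots+\lambda_{n-1}>0\Big\}.
\]
As $1\ge\frac{\mu-\kappa}{n-2}\ge\kappa$, both defining functions are concave. The cone $\Gamma$ satisfies \eqref{cone}, \eqref{axis} and $\mu_\Gamma^+=\mu$. By \eqref{zonal}, the first function vanishes at $\lambda(A[v])$. The second is positive there for large $t$, because $\mu<n-2$. So $v$ is a solution for $\Gamma$, and
\[
\rw=m+|x|^{\beta'}\big(\tfrac1N-\theta_n^2+o(1)\big).
\]
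This function is not $C^{1,\beta-1}$ at $0$. A dilation completes the proof.

\medskip
(c) For $\sigma\ge0$ let $w_\sigma=\frac{1+2\sigma x_1+\sigma^2|x|^2}{1+\sigma^2}$. Each metric $w_\sigma^{-2}|dx|^2$ is flat. In $B_1$, put
\[
w=\max_{\sigma\ge0}w_\sigma=\tfrac12\Big(1+|x|^2+\sqrt{(1-|x|^2)^2+4(x_1^+)^2}\Big),\qquad u=w^{-\frac{n-2}2}.
\]
Then $u\in C^{1,1}_{\rm loc}(B_1)\setminus C^2(B_1)$, and $u=1$ for $x_1\le0$. For $x_1>0$ the maximizer $\sigma(x)$ is smooth. There $\nabla w=\nabla w_\sigma$, and $\nabla^2w-\nabla^2w_\sigma$ is non-negative of rank at most one. So $\lambda(A^u)$ is a non-negative multiple of $(1,0,\dots,0)$. By \eqref{axis}, $u$ satisfies \eqref{eq} almost everywhere. Being $C^{1,1}$, it is a viscosity solution. \qed

\subsection{The case where \eqref{axis} fails}

\begin{proof}[Proof of Theorem \ref{T5}]
Here $0<\mu<n-1$. If \eqref{P} holds, the proofs of Theorems \ref{T1} and \ref{T2} apply. Suppose it fails, so that $\ell>0$. Put
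\[
\alpha=\ell^{\frac{\nu-1}{n-2}},\qquad\hat w=u^{\frac{\nu-1}{n-2}}-\alpha|x|^{1-\nu},\qquad m(r)=\min_{\partial B_r}\hat w\le0 .
\]
By \cite[Theorem 2.2(c)]{LN}, $u_r=(\alpha|x|^{1-\nu}+m(r))^{\frac{n-2}{\nu-1}}$ is a solution in $B_r\setminus\{0\}$. By the comparison principle, $u\ge u_r$ there. Hence $m(r)$ increases to some $m\le0$ as $r\downarrow0$.

Since $(1,0,\dots,0)\in\Gamma$, the matrices in $\cK$ are uniformly positive definite. For small $r$, the non-negative function $\ln(u/u_r)$ therefore solves, on the cylinder, a linear equation without zeroth order term. Its ellipticity constants and drift are bounded independently of $r$. Also $\ln(u/u_r)\asymp|x|^{\nu-1}(\hat w-m(r))$, because $|x|^{\nu-1}\hat w\to0$. The Krylov--Safonov Harnack inequality gives
\[
\max_{\partial B_{r/2}}\hat w-m(r)\le C\big(m(r/2)-m(r)\big)\to0 .
\]
Thus $\hat w\to m$ at the origin.
\end{proof}

\appendix
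\section{A linear lemma}

Let $\mu>0$. For $l\ge1$, put $\Lambda_l=\frac{\mu\,l(l+n-2)}{n-1}$ and $\beta_l=\beta(\Lambda_l)$. Then $\beta_1=1$, and $\beta_2$ is as in the introduction. The following facts are standard.

\begin{lemma}\label{linear}
Let $\sigma>1$ be different from all $\beta_l$, and let $0<\varsigma<1$.
\begin{enumerate}[(a)]
\item On $\RR\times\Sph^{n-1}$, the operator $\cL$ has a linear right inverse $\mathcal T$, commuting with $O(n)$, such that
\[
\|e^{\sigma t}\mathcal Th\|_{C^{1,\varsigma}}\le C\|e^{\sigma t}h\|_{L^\infty},\qquad
\|e^{\sigma t}\mathcal Th\|_{C^{4,1/2}}\le C\|e^{\sigma t}h\|_{C^{2,1/2}} .
\]
\item If $z\in C^{1,1}_{\rm loc}$ satisfies $z=O(e^{-t})$ and $\cL z=O(e^{-\sigma t})$ for large $t$, then
\[
z=\sum_{\beta_l<\sigma}e^{-\beta_lt}Y_l+z',
\]
where $Y_l$ is a spherical harmonic of degree $l\ge1$ and $e^{\sigma t}z'$ is bounded in $C^{1,\varsigma}$ for large $t$.
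\end{enumerate}
\end{lemma}

\begin{proof}
On harmonics of degree $l\ge1$, $\cL$ is an ordinary differential operator with characteristic roots $-\beta_l$ and $\beta_l+\mu-1>0$. For $l=0$ the roots are $0$ and $\mu-1$. None of these equals $-\sigma$. So variation of constants defines $\mathcal T$ on the finitely many modes with $l=0$ or $\beta_l<\sigma$.

On their orthogonal complement, solve $\cL z=h$ in $\{|t|<j\}$ with zero boundary values. Where it is positive, $y(t)=\|z(t,\cdot)\|_{L^2}$ satisfies
\[
y''+(1-\mu)y'-\Lambda y\ge-\|h(t,\cdot)\|_{L^2}
\]
for a fixed $\Lambda>\sigma(\sigma+\mu-1)$. A multiple of $e^{-\sigma t}$ is a barrier, and we may let $j\to\infty$. Interior $W^{2,p}$ and Schauder estimates give (a).

For (b), let $h=\cL z$ for large $t$ and $h=0$ otherwise. For large $t$, the function $z-\mathcal Th$ solves the homogeneous equation and is $O(e^{-t})$. Its expansion in spherical harmonics therefore contains only the terms $e^{-\beta_lt}Y_l$ with $l\ge1$. The terms with $\beta_l>\sigma$ sum to $O(e^{-\sigma t})$ in $L^2(\Sph^{n-1})$, and interior estimates finish the proof.
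\end{proof}

\end{document}
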